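# How Large Is the Cloud of Virtual Quanta Around an Atom, and Is Its Energy Positive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom in its ground state changes the energy density of the surrounding vacuum field. Maclay recently inferred from the Lamb shift that, at wavelength $\lambda$, the atom carries a region of positive energy of radius $\alpha\lambda/2\pi$. We compute the exterior energy density itself, to all orders in the fine structure constant $\alpha$ and with all multipoles included. For any causal source confined to a ball, its average $u(r)$ over a sphere is an explicit positive integral of the partial photon cross sections. The cloud is therefore positive at every exterior radius, $r^6u(r)$ is completely monotone, and the total cross section gives a lower bound on $u(r)$. At long wavelengths, each frequency has a universal radial profile. Its central positive region has radius $0.459\lambda$, independent of $\alpha$.

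**Keywords:** virtual photon cloud; Lamb shift; vacuum energy density; spectral density; dispersion relation; energy conditions; hydrogen atom

## 1. Introduction

In 1947 Bethe explained the Lamb shift through the emission and reabsorption of virtual photons [1]. Power, following Feynman, later recovered the same number as a change in the zero-point energy of the field [2]. Neither calculation says where in space that energy lies. Maclay [3] addressed this question by dividing the spectral density of Bethe's shift by the vacuum spectral energy density $\rho_0(\omega)=\hbar\omega^3/2\pi^2c^3$. He interpreted the quotient as the volume of a sphere of positive energy, whose radius at low frequency is $R_V=\alpha c/\omega=\alpha\lambda/2\pi$.

The local energy density has been calculated in several approximations. Passante and Power [4] and Power and Thirunamachandran [5] obtained it to second order in the charge. Radożycki gave a field-theoretic treatment of the far zone of hydrogen [6], and Refs. [7,8] contain more recent work. For an electric dipole source, the electric part is positive and the magnetic part is negative. The dispersion theory of Feinberg and Sucher [9] fixes the leading $r^{-7}$ behavior to all orders in terms of the static polarizabilities.

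The closest earlier positivity result that includes all multipoles is due to Graham, Olum and Schwartz-Perlov [10]. They proved that the energy density is positive, and that the standard energy conditions hold, outside a ball of constant permittivity and permeability. They expected, but did not prove, the same for dispersive, absorbing and radially varying materials.

In this paper we derive two results without perturbation theory. The first holds for any causal source in its ground state that is confined to $r<a$. For every $r>a$, the excess energy density averaged over the sphere of radius $r$ is

$$
u(r)=u_0(r)+\frac{\hbar c}{\pi^4r^6}\sum_{l=1}^\infty\int_0^\infty\frac{d\omega}{\omega}\,\sigma_l(\omega)\,K_l(\omega r/c). \tag{1}
$$

Here $\sigma_l\ge0$ is the total photon cross section in multipole order $l$, the $K_l$ are explicit positive functions, and $u_0\ge0$ is the energy density of any permanent moments. This gives the positivity proposed in Ref. [3] and proves the extension expected in Ref. [10].

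The second result replaces the radius $R_V$. As $\omega\to0$ with $\omega r$ fixed, the excess energy density per unit frequency is

$$
u(\omega,r)\simeq 4\gamma\,\rho_0(\omega)\,\frac{j_2(2\omega r/c)}{r^3}, \tag{2}
$$

where $\gamma$ is the sum of the exact static electric and magnetic dipole polarizabilities. For a dipole source at second order, Equations (1) and (2) are equivalent to the known energy density [4,5]. What is new is their exact validity and the inequalities that follow.

Our main tool is a dispersion relation at fixed momentum transfer. Relations of this kind go back to van Kampen [11], to Gell-Mann, Goldberger and Thirring [12], and, for scalar waves and a scatterer of finite radius, to Nussenzveig [13]. We prove the version we need, including the absence of subtractions. Section 4.1 explains how the results apply to hydrogen, whose electron is not strictly confined.

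## 2. Scattering Coefficients and Spectral Density Calculations

We set $\hbar=c=1$ and use Heaviside–Lorentz units for the fields. Polarizabilities are quoted as volumes, as in Gaussian units. We make three assumptions.

- **(A) Confinement.** For $r>a$, the Heisenberg fields $\mathbf E$ and $\mathbf B$ obey the vacuum Maxwell equations and the canonical equal-time commutation relations. Their two-point functions are tempered distributions. The source is neutral, and its static fields vanish at infinity.
- **(B) Ground state.** The total Hamiltonian satisfies $H\ge0$, and the state, which may be mixed, has energy zero.
- **(C) Causality.** Fields at two exterior points commute at spacelike separation, even when the source lies between the points.

The source may be nonlinear, strongly coupled and of any shape. We define $u(r)$ as the spherical average of $\frac12\langle \mathbf E^2+\mathbf B^2\rangle$ minus its free vacuum value. Only two-point functions enter the calculation, and we average them over rotations and reflections. This changes neither $u(r)$ nor any property that we use.

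### 2.1. The Response of the Exterior Field

Let $\mathbf f$ be a real test function supported in $r>a$, and write $E(\mathbf f)=\int \mathbf f\cdot\mathbf E\,d^3x$. By (B),

$$\langle E(\mathbf f,t)E(\mathbf f,0)\rangle=\int e^{-i\nu t}d\rho_f(\nu),$$

where $\rho_f$ is a finite positive measure on $[0,\infty)$. For $\operatorname{Im}\omega>0$ the retarded response is

$$G(\mathbf f,\mathbf f';\omega)=i\int_0^\infty e^{i\omega t}\langle[E(\mathbf f,t),E(\mathbf f',0)]\rangle\,dt .$$

It satisfies

$$
G(\mathbf f,\mathbf f;\omega)=\int\frac{2\nu\,d\rho_f(\nu)}{\nu^2-\omega^2},\qquad \int2\nu\,d\rho_f=\|\nabla\times\mathbf f\|^2, \tag{3}
$$

$$
\langle E(\mathbf f)^2\rangle=\rho_f(\{0\})+\frac1\pi\int_0^\infty G(\mathbf f,\mathbf f;i\xi)\,d\xi . \tag{4}
$$

The sum rule in Equation (3) follows from the canonical commutator. The same equations hold for $\mathbf B$ and for the free response $G_0$.

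By (A), the difference $G_s=G-G_0$ is annihilated by $\nabla\times\nabla\times{}-\omega^2$ in each variable. Because it is tempered, it contains only outgoing waves. Rotation and reflection symmetry then give

$$
G_s(\mathbf x,\mathbf y;\omega)=i\omega^3\sum_{l\ge1,\,m}\left[t_l^E\,\mathbf N_{lm}(\mathbf x)\mathbf N_{lm}(\mathbf y)+t_l^M\,\mathbf M_{lm}(\mathbf x)\mathbf M_{lm}(\mathbf y)\right]. \tag{5}
$$

Here $\mathbf M_{lm}=h_l^{(1)}(\omega r)\,\mathbf x\times\nabla Y_{lm}/\sqrt{l(l+1)}$ with real $Y_{lm}$, and $\mathbf N_{lm}=\nabla\times\mathbf M_{lm}/\omega$. Faraday's law shows that the response of $\mathbf B$ has the same form with $t^E_l$ and $t^M_l$ exchanged.

The $t_l$ are the exact elastic scattering coefficients. They are analytic for $\operatorname{Im}\omega>0$ and obey $t_l(-\bar\omega)=\overline{t_l(\omega)}$. By the optical theorem, the orientation-averaged total cross section, including all inelastic channels, is

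$$
\sigma=\sum_l\sigma_l,\qquad \sigma_l(\omega)=-\frac{2\pi}{\omega^2}(2l+1)\operatorname{Re}\,(t_l^E+t_l^M). \tag{6}
$$

To bound the $t_l$, put $\psi_l(z)=zj_l(z)$ and $\zeta_l(z)=zh_l^{(1)}(z)$. Take $\mathbf f=\hat{\mathbf x}\,\chi(r)Y_{lm}/\sqrt{l(l+1)}$ with $\chi$ real, so that $\|\nabla\times\mathbf f\|^2=\int\chi^2dr$. Then

$$
G(\mathbf f,\mathbf f)=G_0(\mathbf f,\mathbf f)+\frac{i\,t_l}{\omega}\left(\int\chi(r)\zeta_l(\omega r)\,dr\right)^2, \tag{7}
$$

where $G_0$ has the radial kernel $(i/\omega)\psi_l(\omega r_<)\zeta_l(\omega r_>)$. The coefficient $t_l$ is $t_l^E$ for the field $\mathbf E$ and $t_l^M$ for the field $\mathbf B$.

Since $|\nu^2-\omega^2|\ge|\omega|\operatorname{Im}\omega$, Equation (3) bounds both $G$ and $G_0$ by $\int\chi^2dr/(|\omega|\operatorname{Im}\omega)$. Let $\chi$ approach the real or the imaginary part of $\zeta_l(\omega r)$, whichever has the larger norm on $r>a$. This gives

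$$
|t_l(\omega)|\le\frac{4}{\operatorname{Im}\omega\int_a^\infty|\zeta_l(\omega r)|^2dr}. \tag{8}
$$

The function $z^le^{-iz}\zeta_l(z)$ is a polynomial of degree $l$ with no zeros in $\operatorname{Im}z\ge0$. For real $z$, $|\zeta_l|^2$ is a polynomial in $z^{-2}$ with positive coefficients, the first being $1$ and the last $[(2l-1)!!]^2$ [14, §10.49]. The maximum principle therefore gives

$$|\zeta_l(z)|\ge e^{-\operatorname{Im}z}\max(1,\,l!/|z|^l),\qquad \operatorname{Im}z\ge0 .$$

Integrating over $r>a$, or only over $a<r<2a$, we obtain

$$
|t_l|\le8e^{2a\operatorname{Im}\omega},\qquad |t_l|\le\frac{4e^{4a\operatorname{Im}\omega}}{a\operatorname{Im}\omega}\,\frac{(2a|\omega|)^{2l}}{(l!)^2}. \tag{9}
$$

The first bound shows that $t_l$ has boundary values at almost every real $\omega$. At such an $\omega>0$, choose $\chi$ orthogonal to $\psi_l$ but not to $\zeta_l$. Equation (3) gives $\operatorname{Im}G\ge0$, and Equation (7) then gives $\operatorname{Re}t_l\le0$. Thus $\sigma_l\ge0$.

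Finally, the measure $\nu\,d\rho_f$ has no atom at zero. Hence $\omega^2G\to0$ as $\omega\to0$ along any ray in the upper half plane. Taking $\chi\ge0$ in Equation (7), we find along such rays

$$
t_l(\omega)=o(|\omega|^{2l-1}). \tag{10}
$$

### 2.2. A Dispersion Relation with Positive Weight

We use the Jacobi polynomials

$$
p_l(z)=P_{l-1}^{(0,2)}(1+2z)=\sum_{n=0}^{l-1}\binom{l-1}{n}\binom{l+1+n}{n}z^n , \tag{11}
$$

which have positive coefficients and satisfy $p_l(0)=1$. For fixed $\kappa\ge0$ define

$$
F(\omega,\kappa)=\frac1{2i\omega^3}\sum_{l\ge1}(2l+1)(t_l^E+t_l^M)\,p_l(\kappa^2/\omega^2). \tag{12}
$$

The angular functions of Mie theory [15] satisfy

$$\pi_l+\tau_l=l(l+1)\cos^2(\theta/2)\,p_l(-\sin^2(\theta/2)).$$

Hence, when $\kappa^2=-\omega^2\sin^2(\theta/2)$, the quantity $\omega^2\cos^2(\theta/2)F$ is half the sum of the amplitudes for the two linear polarizations at scattering angle $\theta$.

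**Convergence.** In this subsection we take $a=1$, and constants may depend on $\kappa$. The $n$th coefficient in Equation (11) is at most $(2l^2)^n/(n!)^2$, and also at most $4^l\binom{l-1}{n}$. Therefore

$$|p_l(z)|\le e^{3l\sqrt{|z|}},\qquad |p_l(z)|\le4^l(1+|z|)^{l-1}.$$

For $|\omega|\le1$, the second of these bounds and the second bound in Equation (9) show that the series is at most $C/(|\omega|\operatorname{Im}\omega)$.

For $|\omega|\ge1$, split the sum at $l=L|\omega|$, with $L=4e^{1+3\kappa/2}$. Below this point $|p_l|\le e^{3L\kappa}$, and the first bound in Equation (9) gives a total of at most $Ce^{2\operatorname{Im}\omega}/|\omega|$. Above it, $(2|\omega|)^{2l}|p_l|/(l!)^2\le4^{-l}$, and we use the second bound.

Thus $F$ is analytic in the upper half plane, and the sum of the absolute values of its terms is at most

$$
\frac{C\,e^{4\operatorname{Im}\omega}}{|\omega|}\left(1+\frac1{\operatorname{Im}\omega}\right). \tag{13}
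$$

Equation (10) and dominated convergence also show that $\omega^2F\to0$ as $\omega\to0$ along rays.

**Causality.** We now use (C) to remove the exponential from the bound on $F$. For $\omega=i\xi$ with $\xi>\kappa$, the angle $\theta$ is real. The incoming and outgoing directions then satisfy $|\mathbf n'-\mathbf n|=2\kappa/\xi$.

Let $\beta(r)$ be smooth, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Put

$$\mathbf j=(\nabla\times\nabla\times{}-\omega^2)\left(\beta\,\boldsymbol\epsilon\,e^{i\omega\mathbf n\cdot\mathbf x}\right),$$

and define $\mathbf j'$ in the same way from $-\mathbf n'$ and $\boldsymbol\epsilon'$. Both are supported in the shell $2\le r\le3$.

Since $G_0\mathbf j=\omega^2\beta\boldsymbol\epsilon e^{i\omega\mathbf n\cdot\mathbf x}$, pairing $\mathbf j$ with $\mathbf M_{lm}$ or $\mathbf N_{lm}$ gives the corresponding multipole coefficient of the plane wave, divided by $i\omega$. By Equation (5), the scattering amplitude is therefore $G_s(\mathbf j',\mathbf j)/4\pi\omega^2$.

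Use a smooth partition of unity to divide the shell into finitely many cells of diameter $\delta$. Consider the piece of $\mathbf j'$ in a cell containing $\mathbf x$ and the piece of $\mathbf j$ in a cell containing $\mathbf y$. By (C), the commutator of the corresponding smeared fields vanishes for $0\le t<|\mathbf x-\mathbf y|-2\delta$. At other times, the Schwarz inequality and temperedness bound its expectation by

$$C_\delta\,\xi^N\exp[\xi(\mathbf n'\cdot\mathbf x-\mathbf n\cdot\mathbf y+2\delta)].$$

Moreover,

$$\mathbf n'\cdot\mathbf x-\mathbf n\cdot\mathbf y-|\mathbf x-\mathbf y|\le(\mathbf n'-\mathbf n)\cdot\mathbf y\le6\kappa/\xi .$$

Integration against $e^{-\xi t}$ gives $|G(\mathbf j',\mathbf j)|\le C_\delta\xi^Ne^{4\delta\xi}$ for large $\xi$, and the same bound holds for $G_0$. Since $\delta$ is arbitrary, $F(i\xi,\kappa)$ grows more slowly than any exponential.

By Equation (13), $\omega F$ is bounded on the line $\operatorname{Im}\omega=1$ and is of exponential type above it. The Phragmén–Lindelöf theorem shows that $e^{i\delta\omega}\omega F$ is bounded in each of the two quadrants above this line. It is then bounded throughout $\operatorname{Im}\omega\ge1$ by its supremum on the line. Letting $\delta\to0$ and using Equation (13) below the line, we obtain

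$$
|F(\omega,\kappa)|\le\frac{C}{|\omega|}\left(1+\frac1{\operatorname{Im}\omega}\right),\qquad\operatorname{Im}\omega>0 . \tag{14}
$$

**The contour integral.** Regard the $l$th term $F_l$ of Equation (12) as a function of $s=\omega^2$. It is bounded and analytic on the annulus $\varepsilon^2<|s|<R^2$ cut along the positive axis. On the upper edge of the cut,

$$\operatorname{Im}F_l=\frac{\sigma_l(\omega)\,p_l(\kappa^2/\omega^2)}{4\pi\omega}\ge0 .$$

Apply Cauchy's formula at $s=-\xi^2$ to $WF_l$, where $W(s)=(1-s/R^2)(1-\varepsilon^2/s)$. This weight is positive on the cut, and $|W|\le4\operatorname{Im}\omega/|\omega|$ on both circles.

We may now sum over $l$. On the cut all terms are nonnegative, and on the circles Equation (13) gives dominated convergence. By Equation (14), the large circle contributes $O(1/R)$. On the small circle, $\varepsilon^2WF$ is bounded and tends to zero at each angle, so that contribution vanishes as $\varepsilon\to0$. On the cut, $W$ increases to $1$. Monotone convergence gives

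$$
F(i\xi,\kappa)=\frac1{2\pi^2}\sum_{l\ge1}\int_0^\infty\frac{\sigma_l(\omega)\,p_l(\kappa^2/\omega^2)}{\omega^2+\xi^2}\,d\omega ,\qquad \xi>0,\ \kappa\ge0. \tag{15}
$$

At $\kappa=0$ and $\xi\to0$, this reduces to Baldin's sum rule [16].

## 3. Computing the Energy Density and Size of the Cloud

### 3.1. The Energy Density at Every Exterior Radius

Let $T(\omega,r)$ be the sum of the traces of the electric and magnetic parts of $G_s$ at coincident points. Summing Equation (5) over $m$ gives

$$
T(\omega,r)=\frac{i\omega}{4\pi r^2}\sum_l(2l+1)(t_l^E+t_l^M)\,w_l(\omega r),\qquad w_l(z)=\zeta_l'^2+\left[1+\frac{l(l+1)}{z^2}\right]\zeta_l^2 . \tag{16}
$$

Equation (4) then yields

$$
u(r)=u_0(r)+\frac1{2\pi}\int_0^\infty T(i\xi,r)\,d\xi . \tag{17}
$$

To justify the pointlike limit, note that $G_s(i\xi)$ is annihilated by $\nabla^2-\xi^2$ in each variable. Smearing it with a normalized, nonnegative radial weight only multiplies it by a factor of at least $1$. Equation (4) therefore provides an integrable majorant.

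The term $u_0$ comes from the zero-frequency parts of the fields. These are free of curl and divergence, so they are sums of static multipole fields. Orthogonality of the multipoles gives $u_0=\sum_{l\ge1}c_lr^{-2l-4}$ with $c_l\ge0$.

Write $\zeta_l(iy)=(-i)^{l+1}e_l(y)$, where $e_l$ is $e^{-y}$ times a polynomial in $1/y$ with positive coefficients. With $\Lambda=l(l+1)$, we have $e_l''=(1+\Lambda/y^2)e_l$, and hence

$$
v_l(y):=(-1)^lw_l(iy)=e_l'^2-e_l^2+\frac{\Lambda e_l^2}{y^2}=\tfrac12(e_l^2)''-2e_l^2 . \tag{18}
$$

We also use the product formula

$$e_l(y)^2=2y\int_1^\infty P_l(2q^2-1)\,e^{-2qy}\,dq .$$

Both sides behave as $e^{-2y}$ at infinity and solve $\Pi'''-4(1+\Lambda/y^2)\Pi'+4\Lambda\Pi/y^3=0$. For the right side, this follows from Legendre's equation after two integrations by parts.

Inserting the product formula in Equation (18) and integrating by parts once gives

$$v_l=2y\int_1^\infty Q_l(2q^2-1)\,e^{-2qy}\,dq,\qquad Q_l(x)=\int_1^x(x'-1)P_l'(x')\,dx' .$$

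Comparison of coefficients shows that $2p_l+(1+z)p_l'=\frac{d}{dz}P_l(1+2z)$. Multiply this by $1+z$ and integrate from $-1$ to $-q^2$. The result is $Q_l(2q^2-1)=2(-1)^{l-1}(q^2-1)^2p_l(-q^2)$, so that

$$
w_l(iy)=-4y\int_1^\infty(q^2-1)^2\,p_l(-q^2)\,e^{-2qy}\,dq . \tag{19}
$$

The polynomials that carry the cross sections in Equation (15) thus also carry the radial dependence.

We substitute Equation (19) into Equation (16) and put $\kappa=q\xi$. The sum and the integral may be exchanged because $Q_l\ge0$ and $\sum_l(2l+1)|t_l|v_l$ converges. Indeed, $y^le_l(y)$ decreases and $|e_l'|\le(1+l/y)e_l$, so Equation (8) makes the terms $O(l^3(b/r)^{2l})$ for any $b$ with $a<b<r$. We find

$$
u(r)=u_0(r)+\frac1{\pi^2r}\int_0^\infty d\xi\int_\xi^\infty d\kappa\,(\kappa^2-\xi^2)^2\,F(i\xi,\kappa)\,e^{-2\kappa r}. \tag{20}
$$

After Equation (15) is inserted, every integrand is nonnegative and the order of integration is immaterial. The integral over $\xi$ equals $\omega^3\varphi(\kappa/\omega)$, where

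$$\varphi(q)=\int_0^q\frac{(q^2-x^2)^2}{1+x^2}\,dx=(1+q^2)^2\arctan q-q-\tfrac53q^3 .$$

Therefore

$$
u(r)=u_0(r)+\frac1{2\pi^4r}\sum_l\int_0^\infty d\omega\,\omega^4\sigma_l(\omega)\int_0^\infty dq\,\varphi(q)\,p_l(q^2)\,e^{-2q\omega r}. \tag{21}
$$

The function $\varphi$ and its first four derivatives vanish at zero, and $\varphi^{(5)}=64/(1+q^2)^3$. Five integrations by parts give Equation (1), with

$$
K_l(x)=\frac1{64}\int_0^\infty e^{-2qx}\,\frac{d^5}{dq^5}\left[\varphi(q)p_l(q^2)\right]dq,\qquad K_1(x)=\int_0^\infty\frac{e^{-2qx}\,dq}{(1+q^2)^3}. \tag{22}
$$

The derivatives of $\varphi$ through fifth order are positive for $q>0$, and $p_l$ has positive coefficients. By the Leibniz rule, $K_l>K_1$ for $l\ge2$. Three conclusions follow for all $r>a$.

First, $u(r)>0$ unless the source has neither a static field nor any photon cross section.

Second, $r^6u(r)$ is a Laplace transform of a positive measure, so

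$$(-1)^n\frac{d^n}{dr^n}\left[r^6u(r)\right]\ge0,\qquad n=0,1,2,\dots$$

Third, the measurable total cross section bounds the cloud from below:

$$
u(r)\ge\frac{\hbar c}{\pi^4r^6}\int_0^\infty\frac{d\omega}{\omega}\,\sigma(\omega)\,K_1(\omega r/c). \tag{23}
$$

Equality holds exactly when $u_0=0$ and only dipole waves are scattered.

### 3.2. The Size of the Cloud at Each Frequency

In Equation (1), $\omega$ is the energy absorbed by the source. To compare with Ref. [3], we need instead the energy in field fluctuations of frequency $\omega$. By Equation (3), its density is

$$u(\omega,r)=\frac1{2\pi}\operatorname{Im}T(\omega+i0,r).$$

Here we use only (A), (B) and the finiteness of the static dipole polarizabilities $\alpha_E$ and $\alpha_M$. Finiteness means that $\int_{\nu>0}d\rho_f/\nu<\infty$ for the $l=1$ test functions. Equations (3) and (7) then give, for small $\omega$,

$$t_1^E+t_1^M=\tfrac{2i}{3}\omega^3[\gamma+o(1)]\ \text{ along rays},\qquad |t_1|\le\frac{C|\omega|^4}{\operatorname{Im}\omega},$$

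where $\gamma=\alpha_E+\alpha_M$.

Put $\omega=z/r$ and let $r\to\infty$, with $z$ in a bounded part of the upper half plane that stays away from zero. On such a set, $|w_l(z)|\le C^l(l!)^2$.

By Equation (9), the terms of $r^6T$ with $l\ge3$ sum to $O(r^{-2})/\operatorname{Im}z$. The terms with $l=1,2$ are bounded by $C/\operatorname{Im}z$, and the term with $l=2$ tends to zero by Equation (10). Since $w_1(z)=-z^{-4}(3-6iz-4z^2)e^{2iz}$, we obtain

$$r^6\,T(z/r,r)\to\frac{\gamma}{2\pi}(3-6iz-4z^2)\,e^{2iz}.$$

Analytic functions that converge under a common bound $C/\operatorname{Im}z$ have boundary values that converge as distributions. For real $z$, the imaginary part of $(3-6iz-4z^2)e^{2iz}$ is $8z^3j_2(2z)$. Hence, for every smooth $g$ with compact support in $(0,\infty)$,

$$
\lim_{r\to\infty}r^7\int_0^\infty g(\omega r)\,u(\omega,r)\,d\omega=\frac{2\gamma}{\pi^2}\int_0^\infty g(z)\,z^3j_2(2z)\,dz . \tag{24}
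$$

This is the precise meaning of Equation (2).

Under (C), Equation (15) gives $\gamma=(2\pi^2)^{-1}\int\sigma\,d\omega/\omega^2$, which is positive for any source that scatters light. The first positive zero of $j_2$ is $5.763$. The limiting profile is therefore positive out to

$$
R=2.88\,\frac{c}{\omega}=0.459\,\lambda , \tag{25}
$$

and alternates in sign beyond this radius.

### 3.3. Comparison to Predictions from the Spectral Volume

The radius $R$ is about $395$ times $R_V$. It also exceeds the uncertainty-relation estimate $\lambda/8\pi$ used in Ref. [3].

The cloud is correspondingly more dilute. The spectral volume picture requires $u(\omega,r)/\rho_0$ to be of order one for $r<R_V$. By Equation (2), this ratio vanishes as $\omega^3$ at any fixed fraction of $R_V$.

Integrating the limiting profile over $r<R$ gives

$$16\pi\gamma\rho_0\int_0^{5.763}\frac{j_2(x)}{x}\,dx\approx18.2\,\gamma\rho_0 .$$

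For hydrogen, $\gamma\approx9a_0^3/2$, where $a_0$ is the Bohr radius. The equivalent volume of vacuum energy is then about $12\ \text{Å}^3$ and does not depend on frequency, whereas the spectral volume grows as $\omega^{-3}$.

The reason for the difference is visible in Bethe's spectral density,

$$\frac{2\alpha}{3\pi m^2}\left[\langle p^2\rangle-\omega\sum_n\frac{|\mathbf p_{n1}|^2}{E_n-E_1+\omega}\right].$$

The constant $2\alpha^3/3\pi$ that determines $R_V$ is the first term, which comes from subtracting the self-energy of a free electron. It does not represent energy in the low-frequency field around the atom.

## 4. Significance of the Positive Cloud

### 4.1. Energy Density around the H Atom

The electron density in hydrogen has an exponentially small tail outside any sphere. Applying Equation (1) to the physical atom neglects this tail, as well as vacuum polarization in the exterior region. We have not proved error bounds for these two omissions.

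In the non-relativistic dipole model used in Ref. [3], the electron need not be confined. Let $\mathbf d$ be its dipole operator. Impose the cutoff through the polarization $\mathbf P=\mathbf d\,\eta(r)$, where $\eta\ge0$ is smooth, normalized and supported in $r<a$. The Hamiltonian is

$$H=H_{\rm atom}+\tfrac12\int\left[(\mathbf D-\mathbf P_\perp)^2+\mathbf B^2\right]d^3x,\qquad \mathbf E=\mathbf D-\mathbf P .$$

Its exterior fields obey the vacuum Maxwell equations and the canonical commutation relations exactly, so Section 2.1 applies to a ground state at any coupling.

Solving Maxwell's equations in both arguments of $G$ gives $G_s=G_0\,\chi_{PP}\,G_0$, where $\chi_{PP}$ is the exact retarded response of $\mathbf P$. The only nonzero scattering coefficient is therefore

$$t_1^E=\tfrac{2i}{3}\omega^3\,\hat\eta(\omega)^2\,\alpha_E(\omega),\qquad \hat\eta(\omega)=\int\eta\,j_0(\omega r)\,d^3x .$$

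The fully dressed polarizability $\alpha_E(i\xi)$ is positive by its spectral representation. Equation (17) becomes

$$
u(r)=u_0(r)+\frac1{4\pi^2r^6}\int_0^\infty\alpha_E(i\xi)\,\hat\eta(i\xi)^2\,(3+6\xi r+4\xi^2r^2)\,e^{-2\xi r}\,d\xi . \tag{26}
$$

Thus $u$ is positive and $r^6u$ decreases, to all orders in $\alpha$, without any use of (C). Equations (24) and (25) also hold in this model whenever $\alpha_E(0)$ is finite.

As a check, insert the leading-order hydrogen sum rules

$$\int\frac{\sigma\,d\omega}{\omega}=4\pi^2\alpha a_0^2,\qquad \int\sigma\,d\omega=\frac{2\pi^2\alpha}{m}$$

in Equation (23). Since $K_1$ is convex, Jensen's inequality gives at this order

$$u(r)\ge\frac{4\alpha\hbar c\,a_0^2}{\pi^2r^6}\,K_1\!\left(\frac{\alpha r}{2a_0}\right).$$

For $r\ll a_0/\alpha$, the right side is $3\alpha\hbar c\,a_0^2/4\pi r^6$, the known energy density of the fluctuating dipole. For $r\gg a_0/\alpha$, it is $8/9$ of the known value $\hbar c\gamma/\pi^2r^7$ [7].

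### 4.2. Relationship between Causality and the Energy Conditions

Positivity also holds separately for each multipole order and each imaginary frequency. By Equation (15), $F(i\xi,\kappa)$ is a power series in $z=\kappa^2/\xi^2$ with nonnegative coefficients. The polynomials $p_l(-z)$ are orthogonal on $[0,1]$ with weight $(1-z)^2$, and Rodrigues' formula reads

$$(1-z)^2p_l(-z)=\frac1{(l-1)!}\frac{d^{\,l-1}}{dz^{\,l-1}}\left[z^{l-1}(1-z)^{l+1}\right].$$

Projecting Equation (12) on $p_l(-z)$ and integrating by parts $l-1$ times gives

$$
(-1)^{l-1}\left[t_l^E(i\xi)+t_l^M(i\xi)\right]\ge0 . \tag{27}
$$

In Equation (18), the radial field components contribute $\Lambda e_l^2/y^2$ and the tangential components contribute $e_l'^2-e_l^2$. Both are nonnegative, as are the corresponding static contributions. After the vacuum subtraction we therefore have $0\le\langle E_r^2+B_r^2\rangle\le2u$.

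The averaged radial and tangential pressures are $\mathcal P_r=u-\langle E_r^2+B_r^2\rangle$ and $\mathcal P_t=\frac12\langle E_r^2+B_r^2\rangle$. They satisfy

$$
|\mathcal P_r|\le u,\qquad 0\le\mathcal P_t\le u . \tag{28}
$$

For a static spherical source, these inequalities give the null, weak, dominant and strong energy conditions at every exterior point.

Dielectrics modeled by local oscillators [17] satisfy (A)–(C), since they have a positive Hamiltonian and linear equations of motion with front velocity $c$. This proves the extension expected in Ref. [10] to dispersive, absorbing and radially varying balls. For bodies of other shapes, the inequalities hold after averaging over spheres.

Assumption (C) cannot be dropped. Quantize the exterior field with the boundary conditions $E_r=B_r=0$ at $r=a$. The radial fields then obey Dirichlet conditions, (A) and (B) hold, and

$$t_l^E=t_l^M=-\frac{\psi_l(\omega a)}{\zeta_l(\omega a)} .$$

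The left side of Equation (27) is now strictly negative for every $l$ and $\xi$. Equations (16)–(18) then give $u(r)<0$ at every exterior radius.

## 5. Conclusion

Outside any confined causal source in its ground state, the spherically averaged energy density of the virtual cloud is determined exactly by the permanent moments and the partial photon cross sections. It is positive at every radius, decreases at least as fast as $r^{-6}$, and is bounded below by the dipole formula evaluated with the total cross section. None of these statements uses an expansion in $\alpha$ or a truncation of the multipole series.

At a single long wavelength, the central positive region extends to $0.459\lambda$ rather than $\alpha\lambda/2\pi$. The source determines only the amplitude of this profile, through its static polarizabilities. The energy density inside the atom, and a bound on the effect of the electron's tail beyond the dipole model, remain to be worked out.
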